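\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sC}{\mathscr C}
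\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfv}{\mathbf v}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}

\title{Every alteration is a wall crossing for stable log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which morphisms of varieties occur as reduction morphisms between moduli spaces of stable log pairs whose general member is klt. Over $\Qbar$, they are exactly the surjective, generically finite morphisms of normal projective varieties. Every finite tower of such morphisms occurs on full irreducible components of the moduli of stable log surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space of stable pairs $(X,\sum a_iD_i)$ depends on the weight vector $\bfa=(a_1,\dots,a_N)$. Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP} showed that lowering the weights from $\bfa$ to $\bfb$ gives a \emph{reduction morphism}
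$$
\rho_{\bfb,\bfa}\colon \sN_\bfa\to\sN_\bfb
$$
between normalized moduli spaces, provided the general pair is klt. Their construction uses the minimal model program and does not say what these morphisms look like. This article determines which morphisms of varieties arise in this way.

We work over $\Qbar$. An \emph{alteration} is a surjective, generically finite morphism of projective varieties, and $\sK_\bfa$ is the moduli stack of $\bfa$-weighted stable pairs. The following theorem summarizes our results. More precise statements are in Section \ref{sec:statements}.

\begin{theorem}\label{thm:summary}
Let $\pi\colon V'\to V$ be a morphism of normal projective varieties over $\Qbar$. The following are equivalent.
\begin{enumerate}[(a)]
\item The morphism $\pi$ is an alteration.
\item There are an irreducible component of some $\sK_\bfa$ with klt general member, and an admissible weight vector $\bfb\le\bfa$, such that $\pi$ is isomorphic to the map of coarse spaces induced by $\rho_{\bfb,\bfa}$.
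\item Statement (b) holds for pairs of dimension two, in such a way that $\sN_\bfa$ and $\sN_\bfb$ are schemes and are the normalizations of irreducible components of $\sK_\bfa$ and $\sK_\bfb$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theory of \cite{ABIP} applies to the closure of any family of klt pairs, and a badly chosen subfamily is easily made to behave badly. The point of (c) is that no subfamily is chosen. Our spaces contain all small deformations of their general member, at both weights.
\end{remark}

In dimension one the picture is very different. Hassett's stacks of weighted pointed curves are smooth, and his reduction morphisms are birational, with fibers built from moduli spaces of pointed rational curves \cite{Has03}. In higher dimensions, wall crossing has been worked out for particular classes of pairs, such as hyperplane arrangements \cite{Ale15} and elliptic surfaces \cite{AB21}. One might hope that reduction morphisms are always simple relative to their target, even though the target can be very singular \cite{Vak06}. For example, they might have rationally connected fibers, or preserve fundamental groups. Theorem \ref{thm:summary} rules out every statement of this kind, already for surfaces.

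The proof rests on one local construction. Let $T\cong\bP^1$ be a boundary curve of weight close to $1$, and let $G$ be a boundary curve of small weight $\varepsilon$ which moves over a base $V$. Then $G$ cuts out a family of binary forms $\alpha$ on $T$. Suppose that over an alteration $V'\to V$ we have a factorization
$$
\alpha=\lambda\mu
$$
in which $\mu$ is never the zero form. Blowing up the zero scheme of $\lambda$ in $T\times V'$ gives a stable family as soon as the weight of $T$ exceeds $1-\varepsilon$. Where $\lambda\neq 0$ we blow up finitely many points of the fiber, and where $\lambda=0$ we attach a ruled surface along $T$. In both cases the new fiber remembers $\mu$. We choose $\mu$ to be a projective embedding of $V'$, and $\alpha$ to be its norm.

It remains to place $T$ and $G$ in a pair which is stable over every point of $V$ and which has no unwanted deformations. We start from a rigid blow-up of $\bP^1\times\bP^1$ with a fixed boundary of large weights. The equations of $V$ are imposed by further moving curves. These have very small weight, so their degenerations do not affect stability.

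\subsection{Statements of the main results}\label{sec:statements}

For weight vectors $\bfb\le\bfa$ we put $\bfv(t)=t\bfa+(1-t)\bfb$, and we write $\bfv D=\sum v_iD_i$. Let $\sC\subset\sK_\bfa$ be an irreducible closed substack whose general point is a klt pair $(X,\bfa D)$. Assume that $\bfb$ is \emph{admissible}, meaning that its entries are positive and that $K_X+\bfb D$ is $\bQ$-Cartier and big for the general pair.

\begin{notation}
Let $\sC_t\subset\sK_{\bfv(t)}$ be the closure of the set of canonical models of the pairs $(X,\bfv(t)D)$, for $(X,\bfa D)$ general in $\sC$. As in \cite{ABIP}, we write $\sM_t$ and $\sN_t$ for the seminormalization and the normalization of $\sC_t$. Thus $\sN_\bfa=\sN_1$ and $\sN_\bfb=\sN_0$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $V_m\to\cdots\to V_1\to V_0$ be a sequence of alterations of seminormal projective varieties over $\Qbar$, with $m\ge 1$. Put $t_j=j/(m+1)$, and let
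$$
J_0=[0,t_1],\qquad J_j=(t_j,t_{j+1}]\quad\text{for }1\le j\le m.
$$
Then there are an irreducible component $\sC\subset\sK_\bfa$, whose general point is a klt pair on a smooth rational surface, and an admissible $\bfb\le\bfa$, with the following properties.
\begin{enumerate}
\item For every rational $t\in[0,1]$, the substack $\sC_t$ is an irreducible component of $\sK_{\bfv(t)}$, and its points have no nontrivial automorphisms.
\item For $t\in J_j$ we have $\sM_t\cong V_j$.
\item The wall-crossing morphism from the chamber above $t_j$ to $\sM_{t_j}$ is the given morphism $V_j\to V_{j-1}$.
\item If all the morphisms $V_j\to V_{j-1}$ are birational, then the general member of $\sC$ is $\bfv(t)$-weighted stable for all $t$.
\end{enumerate}
\end{theorem}

When the general member stays stable, reduction morphisms are birational by \cite[Theorem 1.10]{ABIP}. Part (4) is the converse of that statement. Without this assumption we prove the following, which is the easy direction of Theorem \ref{thm:summary}.

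\begin{prop}\label{prop:genfinite}
For any $\sC$ and any admissible $\bfb\le\bfa$, in any dimension, the morphism $\rho_{\bfb,\bfa}$ is surjective and generically finite.
\end{prop}

These results are converses to the existence theorems of \cite{ABIP}. They do not enlarge the class of families for which wall crossing exists. Like \cite{ABIP}, they concern the seminormal structure of the components, and not their full scheme structure.

\subsection{Relations to other work}

The closest earlier work is \cite{ABIP}, together with its extension by Meng and Zhuang \cite{MZ23} to log canonical general fibers. An example in \cite[Section 8.3]{ABIP} has a reduction morphism of degree $d$, obtained by blowing up one of the $d$ points where two boundary curves meet. That example is the prototype for our walls. See \cite{DeV26} for a survey of wall crossing, and \cite{Ale26} for its effect on tautological classes.

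Universality theorems for moduli spaces go back to Mn\"ev \cite{Mne88} and Lafforgue \cite{Laf03}. Vakil \cite{Vak06} deduced that every singularity type occurs on moduli of surfaces of general type. Keel and Tevelev \cite{KT06} found arbitrary singularities in the boundary of compactified moduli of line arrangements. These statements are local and concern one space at a time. For a global statement about a different moduli problem, see \cite{Rei13}. We borrow from this circle of ideas von Staudt's encoding of addition and multiplication by incidences. Blowing up a subscheme of a boundary divisor is a standard operation on log Calabi--Yau pairs; see for instance \cite{GHK15}.

\subsection*{Conventions}
Varieties are integral, points are closed, and weights are rational. The stacks $\sK_\bfa$ are defined over $\bQ$, so their irreducible components over $\mathbb C$ are defined over $\Qbar$. The choice of ground field is therefore forced. We use \cite{KM98} for singularities of pairs. The marked divisors $D_i$ may be reducible or nonreduced, and may have common components. We write $\Lambda=\Qbar[\eta]/(\eta^2)$.

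\section{Moduli of stable log pairs and wall crossing}

A pair $(X,\bfa D)$ with $X$ projective is \emph{stable} if it is slc and $K_X+\bfa D$ is ample. We take $\sK_\bfa$ to be Koll\'ar's moduli stack of marked stable pairs \cite[Chapter 8]{Kol23}. The stack used in \cite{ABIP} is its seminormalization, and gives the same $\sM_t$ and $\sN_t$. We need the following facts.

\begin{enumerate}
\item[(K1)] For fixed dimension and volume, $\sK_\bfa$ is a proper Deligne--Mumford stack with projective coarse space \cite{KP17,Kol23}.
\item[(K2)] Let $\calX\to B$ be a flat projective Gorenstein morphism to a variety, with deminormal fibers. Let $D_i$ be relative effective Cartier divisors containing no component of the double locus of a fiber. The set of $b\in B$ for which $(\calX_b,\bfa D_b)$ is slc is open. If all the fibers are stable, the family defines a morphism $B\to\sK_\bfa$ \cite[Chapter 4]{Kol23}.
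\item[(K3)] If $X$ is smooth, a first-order deformation of $(X,\bfa D)$ in $\sK_\bfa$ is a flat deformation of $X$ over $\Lambda$ together with relative Cartier divisors lifting the $D_i$ \cite[7.4]{Kol23}.
\end{enumerate}

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{ABIP}}]\label{thm:abip}
With notation as in Section \ref{sec:statements}, finitely many rational walls divide $[0,1]$ into open intervals on which $\sM_s$ and its marked universal family do not depend on $s$. If $t$ is an endpoint of the interval containing $s$, there is a wall-crossing morphism $\sM_s\to\sM_t$. It sends a general pair $(X,\bfv(s)D)$ to the canonical model of $(X,\bfv(t)D)$. If $t$ is the upper endpoint, it induces an isomorphism $\sN_s\cong\sN_t$.
\end{theorem}

The wall-crossing morphisms are proper and dominant, hence surjective. The reduction morphism $\rho_{\bfb,\bfa}$ is the composition of the maps $\sN_s\to\sN_t$ to lower endpoints and the inverses of the maps to upper endpoints. We allow walls at which nothing changes.

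\begin{proof}[Proof of Proposition \ref{prop:genfinite}]
Let $t$ be the lower endpoint of the interval containing $s$. It suffices to show that $\sM_s\to\sM_t$ has finite fibers on a dense open substack.

A general point of $\sM_s$ is a klt pair $(X',\bfv(s)D')$. Its log canonical divisor remains ample throughout the interval, so $K_{X'}+\bfv(t)D'$ is $\bQ$-Cartier and nef. It is also big. By the base point free theorem, the map to the canonical model is a crepant birational morphism
$$
h\colon (X',\bfv(t)D')\to (X,\bfv(t)D).
$$
Fix the klt pair $(X,\bfv(t)D)$. Every $h$-exceptional divisor has discrepancy at most $0$ for this pair, and there are only finitely many such exceptional divisors over $X$ \cite[Proposition 2.36]{KM98}. The multiplicity of such a divisor in $D'_i$ is at most $1/v_i(s)$. So there are finitely many possibilities for the set of $h$-exceptional divisors together with their multiplicities in the $D_i'$.

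Two marked pairs $X'$ with the same data are isomorphic in codimension one. They are then isomorphic, since each is $\Proj$ of its log canonical ring.
\end{proof}

Sections \ref{sec:forms} to \ref{sec:components} prove Theorem \ref{thm:main}. We write $V=V_0$, and $\pi_i\colon V_i\to V$ for the composite morphisms.

\section{Alterations and binary forms}\label{sec:forms}

In this section we encode the tower by curves in $\bP^1\times\bP^1$. Let $P_d$ be the space of binary forms of degree $d$, which we write as polynomials in $x$ of degree at most $d$.

\begin{definition}
A \emph{family of forms} of degree $d$ on a variety $W$ is an element $\alpha\in H^0(W,\calL)\otimes P_d$, for some line bundle $\calL$. It is \emph{nowhere zero} if $\alpha_w$ is a nonzero form for every $w\in W$. In that case it defines a morphism $[\alpha]$ from $W$ to the projective space $\bP(P_d)$ of lines in $P_d$.
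\end{definition}

\begin{lemma}\label{lem:norm}
Let $\pi\colon W\to V$ be an alteration, and let $\calA$ be a sufficiently high power of an ample line bundle on $V$. There are a family of forms $\alpha\in H^0(V,\calA)\otimes P_d$ and a factorization $\pi^*\alpha=\lambda\mu$ into families of forms on $W$ such that:
\begin{enumerate}
\item $\mu$ is nowhere zero and $[\mu]$ is a closed embedding;
\item for general $p\in V$, the form $\alpha_p$ is nonzero and has simple roots;
\item if $\pi$ is birational, then $\lambda$ has degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed embedding $[\mu]\colon W\to\bP(P_e)$ with $e\ge1$. Let $V^\circ\subset V$ be a dense open set over which $\pi$ is finite \'etale, and fix $p_0\in V^\circ$. The group $\mathrm{PGL}(P_e)$ is $2$-transitive on $\bP(P_e)$. After applying a general element of it, the forms $\mu_w$ with $\pi(w)=p_0$ have simple roots, and no two of them have a common root.

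Put $d=e\deg\pi$. The norm
$$
p\longmapsto\Big[\prod_{\pi(w)=p}\mu_w\Big]
$$
is a morphism $V^\circ\to\bP(P_d)$. Write its homogeneous coordinates as rational functions on $V$, and clear denominators with a nonzero section of $\calA$. This gives $\alpha$, and (2) holds.

Since $\mu$ is nowhere zero, its multiples form a subbundle of $\pi^*\calA\otimes P_d$. The section $\pi^*\alpha$ lies in this subbundle over a dense open set, hence everywhere. So $\pi^*\alpha=\lambda\mu$, with $\lambda$ of degree $d-e$.
\end{proof}

\begin{notation}\label{not:alpha}
Fix a very ample $\calA$ to which Lemma \ref{lem:norm} applies for $\pi_1,\dots,\pi_m$. We also require that the image of $V$ under $|\calA|$ be cut out by quadrics as a scheme, which holds for all high powers \cite{Mum70}. For $1\le i\le m$ we get $\alpha_i$ of degree $d_i$ and a factorization $\pi_i^*\alpha_i=\lambda_i\mu_i$. Let $\alpha_0=\mu_0$ be a family of forms on $V$ whose coefficients are a basis of $H^0(V,\calA)$, and let $d_0$ be its degree. Then $[\mu_i]$ is a closed embedding of $V_i$ for every $0\le i\le m$.
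\end{notation}

Use coordinates $(x,y)$ on $\bP^1\times\bP^1$, and fix distinct numbers $\tau_0,\dots,\tau_m\in\Qbar^\times$.

\begin{prop}\label{prop:curves}
There are nowhere zero families of forms $\varphi,\psi$ on $V$, and finitely many relative Cartier divisors $C\subset\bP^1\times\bP^1\times V$ over $V$, each with a type $r\in\{1,2\}$ and a finite set $\Pi_C\subset\bA^1\times(\bA^1\setminus 0)$, such that the following hold. Put $\beta_1=\varphi$ and $\beta_2=\varphi\psi$.
\begin{enumerate}[(a)]
\item A curve $C$ of type $r$ contains $\Pi_C\times V$, and meets $\{y=0\}$ in $\dv\beta_r$. Both types occur.
\item For general $p\in V$, the form $\varphi_p\psi_p$ has simple roots.
\item Among the curves of type $1$ are $G_0,\dots,G_m$. The equation of $G_i$ restricts on $\{y=\tau_i\}$ to $q_i\alpha_i$, where $q_i$ is a fixed form whose divisor is the reduced set $\Pi_{G_i}\cap\{y=\tau_i\}$.
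\item A fiber $C_p$ contains the line $\{y=\tau_i\}$ if and only if $C=G_i$ and $\alpha_{i,p}=0$. In that case it contains the line with multiplicity one.
\item Let $p\in V$, and let $\tilde\varphi,\tilde\psi$ be lifts of $\varphi_p,\psi_p$ to $\Lambda$. Suppose that each $C_p$ is lifted to a curve over $\Lambda$ which contains $\Pi_C$ and meets $\{y=0\}$ in $\dv\tilde\varphi$ or $\dv\tilde\varphi\tilde\psi$, according to its type. Then the lifted curves, and $\dv\tilde\varphi$ and $\dv\tilde\psi$, are all pulled back along one tangent vector $\Spec\Lambda\to V$.
\end{enumerate}
\end{prop}

\begin{proof}
Our curves will have equations $\beta(x)+yA(x)=0$ with $\beta,A\in P_e$. Such a curve passes through a point $(x_k,y_k)$ with $y_k\neq0$ exactly when
\begin{equation}\label{eq:interp}
A(x_k)=-\beta(x_k)/y_k.
\end{equation}
So, over any $\Qbar$-algebra, the curve is determined by $\beta$ and by $e+1$ such points with distinct $x_k\in\Qbar$.

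\medskip\noindent\textbf{Step 1: the forms $\varphi$ and $\psi$.}
Define $n$ by $n+1=\sum_{i=0}^m(d_i+1)$, and put $n_1=n(n+1)$. Partition $\{0,\dots,n\}$ into sets $I_i$ with $d_i+1$ elements. Fix $p_0\in V$ with $\alpha_{i,p_0}\ne0$ for all $i$. Choose numbers $x_0,\dots,x_{n_1}$ whose $(n+1)$-st powers are distinct, and which are not roots of any $\alpha_{i,p_0}$. Put
$$
q_i=\prod_{0\le k\le n_1,\ k\notin I_i}(x-x_k),\qquad A_i=q_i\alpha_i\in H^0(V,\calA)\otimes P_{n_1}.
$$
For general constants $c_0,\dots,c_n$, define $\psi\in H^0(V,\calA)\otimes P_n$ by interpolation:
$$
\psi(x_k^{n+1})=c_k^{-1}A_i(x_k)\qquad\text{for }k\in I_i.
$$
Let $\varphi(x)=\psi(x^{n+1})$, which has degree $n_1$.

The values of $\psi$ indexed by $I_0$ are a basis of $H^0(V,\calA)$. Hence $\psi$ and $\varphi$ are nowhere zero, and $[\psi]$ is the embedding by $|\calA|$ followed by a linear embedding. In particular, its image is cut out by quadrics as a scheme. The values $A_i(x_k)$ with $k\in I_i$ are nonzero at $p_0$, and the $c_k$ are general, so $\psi_{p_0}$ is a general element of $P_n$. For a general polynomial, $\psi(x^{n+1})\psi(x)$ has simple roots. This gives (b).

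\medskip\noindent\textbf{Step 2: the curves $G_i$.}
Let $G_i$ have the equation
$$
(1-y/\tau_i)\,\varphi(x)+(y/\tau_i)\,A_i(x)=0.
$$
This restricts to $\varphi$ on $y=0$, and to $q_i\alpha_i$ on $y=\tau_i$. Let $\Pi_{G_i}$ consist of the $n_1+1$ points
$$
\big(x_k,\ \tau_i/(1-c_k)\big)\ \text{ for }k\in I_i,\qquad (x_k,\tau_i)\ \text{ for }k\notin I_i.
$$
They lie on $G_i$, because $A_i(x_k)=c_k\varphi(x_k)$ in the first case and $A_i(x_k)=0$ in the second. Since the $c_k$ are general, the points of the first kind lie on none of the lines $y=\tau_{i'}$. This gives (c).

\medskip\noindent\textbf{Step 3: the equations of $V$.}
Put $n_2=n_1+n$. Let $U_1\subset P_{n_1}$ be the space of polynomials $\chi(x^{n+1})$ with $\chi\in P_n$. For $\chi=\sum\chi_bx^b$ and $\omega=\sum\omega_ax^a$ in $P_n$, the coefficient of $x^{a+(n+1)b}$ in $\chi(x^{n+1})\omega(x)$ is $\omega_a\chi_b$. This identifies $P_{n_2}$ with $P_n\otimes P_n$. Let $U_2\subsetneq P_{n_2}$ be the space of symmetric tensors annihilated by the quadrics vanishing on $[\psi](V)$. The equations $\omega_a\chi_b=\omega_b\chi_a$ define the diagonal of $\bP(P_n)\times\bP(P_n)$. Therefore $([\varphi],[\psi])$ is an isomorphism of schemes
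\begin{equation}\label{eq:V}
V\cong\big\{([f],[g])\in\bP(P_{n_1})\times\bP(P_n)\ :\ f\in U_1,\ fg\in U_2\big\}.
\end{equation}

For $r=1,2$, choose a basis of the linear functionals on $P_{n_r}$ vanishing on $U_r$. To each basis element $\nu$ we attach a curve $C_\nu$ of type $r$. Take $n_r+2$ distinct numbers $z_k$. Up to scale, there is a unique linear relation $\sum w_kA(z_k)=0$ valid for all $A\in P_{n_r}$, and every $w_k$ is nonzero. Write $\nu(A)=\sum e_kA(z_k)$. By adding a general multiple of the relation, we arrange that every $e_k$ is nonzero and that $y_k:=w_k/e_k$ differs from all the $\tau_i$.

By \eqref{eq:interp}, there is a curve $\beta+yA=0$ through all the points $(z_k,y_k)$ if and only if
$$
0=\sum_k w_k\beta(z_k)/y_k=\nu(\beta).
$$
In that case $A$ is unique and depends linearly on $\beta$. This holds over any $\Qbar$-algebra. Let $C_\nu$ be the curve obtained from $\beta=\beta_r$, and let $\Pi_{C_\nu}=\{(z_k,y_k)\}$. Our list of curves consists of the $G_i$ and the $C_\nu$, and (a) holds.

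\medskip\noindent\textbf{Step 4: properties (d) and (e).}
If a fiber $C_p$ of type $r$ contains $\{y=\tau_i\}$, the residual curve is a union of $n_r$ vertical lines. So the multiplicity is one, and at most $n_r$ points of $\Pi_C$ lie off the line. This forces $C=G_i$, and then (d) follows from (c).

In the situation of (e), the existence of the lifts of the $C_\nu$ shows that $\tilde\varphi\in U_1\otimes\Lambda$ and $\tilde\varphi\tilde\psi\in U_2\otimes\Lambda$. By \eqref{eq:V}, the two forms come from a tangent vector of $V$, up to units. Each lifted curve is determined by $\Pi_C$ and its intersection with $\{y=0\}$, so it comes from the same tangent vector.
\end{proof}

\section{A rigid log surface}\label{sec:rigid}

We now put the sets $\Pi_C$ into a configuration with no deformations. This is the only place where we use that the ground field is $\Qbar$.

\begin{lemma}\label{lem:arith}
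Every finite subset of $\Qbar$ lies in a finite set $\Sigma^\circ\supset\{0,1,-1\}$ with the following property. Let $\delta\colon\Sigma^\circ\to\Qbar$ be a function with $\delta(0)=\delta(1)=0$ such that, for $a,b\in\Sigma^\circ$,
$$
\delta(a+b)=\delta(a)+\delta(b)\ \text{ if }a+b\in\Sigma^\circ\setminus\{0\},\qquad
\delta(ab)=a\delta(b)+b\delta(a)\ \text{ if }ab\in\Sigma^\circ.
$$
Then $\delta=0$.
\end{lemma}

\begin{proof}
A union of sets with this property has it too, so we treat a single number $a$. Let $f=\sum_{k=0}^e f_kx^k$ be a minimal polynomial of $a$ with integer coefficients. Let $\Sigma^\circ$ consist of the integers of absolute value at most $\max|f_k|$, the numbers $a^k$ and $f_ka^k$ for $k\le e$, and the partial sums of $\sum f_ka^k$.

From $(-1)^2=1$ we get $\delta(-1)=0$. Hence $\delta(-b)=-\delta(b)$ whenever $\pm b\in\Sigma^\circ$, so additivity also holds for sums equal to $0$. It follows that $\delta$ vanishes on the integers in $\Sigma^\circ$, that its other values are multiples of $\delta(a)$, and that $f'(a)\delta(a)=\delta(0)=0$. Since $f'(a)\ne0$, we get $\delta=0$.
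\end{proof}

Choose $\Sigma^\circ$ as in the lemma, containing the $\tau_i$ and both coordinates of every point of every $\Pi_C$. Put $\Sigma=\Sigma^\circ\cup\{\infty\}$. We may assume that $M:=|\Sigma|\ge m+9$.

\begin{definition}
Let $Y\to\bP^1\times\bP^1$ be the blow-up of $\Sigma\times\Sigma$. The \emph{fixed curves} of $Y$ are:
\begin{itemize}
\item the $M^2$ \emph{exceptional curves};
\item the \emph{lines}, which are the strict transforms of $\{x=a\}$ and $\{y=a\}$ for $a\in\Sigma$;
\item the \emph{M\"obius curves}, which are the strict transforms of $\{y=ax\}$ and $\{x+y=a\}$ for $a\in\Sigma^\circ\setminus\{0\}$.
\end{itemize}
We write $S$ and $T_i$ for the lines over $\{y=0\}$ and $\{y=\tau_i\}$, and identify each of them with $\bP^1$ using $x$. Let $\Delta_Y$ be the divisor with coefficient $1$ on $S,T_0,\dots,T_m$, coefficient $3/4$ on the other lines, and coefficient $1/4$ on the exceptional curves.
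\end{definition}

\begin{lemma}\label{lem:Yample}
The pair $(Y,\Delta_Y)$ is plt, and $H:=K_Y+\Delta_Y$ is ample.
\end{lemma}

\begin{proof}
The support of $\Delta_Y$ has simple normal crossings and the lines are pairwise disjoint, so the pair is plt. For an exceptional curve $E$, and for a line $R$ with coefficient $c\le 1$, we have
$$
H\cdot E\ge-1+\tfrac34+\tfrac34-\tfrac14>0,\qquad H\cdot R=(M-2)-cM+\tfrac M4\ge\tfrac M4-2>0.
$$
The canonical class of $\bP^1\times\bP^1$ is $-2/M$ times the sum of the $2M$ lines. So $H$ is numerically equivalent to a divisor with coefficient $c-2/M>0$ on each line and $5/4-4/M>0$ on each exceptional curve. Its support contains fibers of both rulings, so it meets every curve. Hence $H$ is ample by the Nakai--Moishezon criterion.
\end{proof}

We recall a standard fact about deformations of blow-ups.

\begin{lemma}\label{lem:blowdown}
Let $\sigma\colon X\to X_0$ be the blow-up of a smooth projective rational surface at a finite set $Z$, with exceptional curves $E_z$.
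\begin{enumerate}
\item Every deformation of $X$ over $\Lambda$ is the blow-up of a deformation of $X_0$ along lifts of the points of $Z$.
\item Let $C$ be an effective divisor on $X_0$ containing $Z'\subset Z$. Every lift of $\sigma^*C-\sum_{z\in Z'}E_z$ to a relative Cartier divisor is obtained by the same formula from a lift of $C$ containing the lifts of the points of $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R\sigma_*T_X=I_Z\cdot T_{X_0}$, so $H^1(X,T_X)=H^1(X_0,I_Z\cdot T_{X_0})$. The latter group classifies first-order deformations of $(X_0,Z)$, which gives (1). Line bundles on both surfaces lift uniquely, since $H^1(\calO)=H^2(\calO)=0$. On the deformed surfaces, sections of $\sigma^*\calL(-\sum_{z\in Z'} E_z)$ are the sections of $\calL$ vanishing along the lifts of $Z'$. This gives (2).
\end{proof}

\begin{prop}\label{prop:rigid}
Every first-order deformation of $Y$ together with its fixed curves is trivial.
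\end{prop}

\begin{proof}
The surface $\bP^1\times\bP^1$ is rigid. By Lemma \ref{lem:blowdown}, a deformation is given by lifts to $\Lambda$ of the points of $\Sigma\times\Sigma$, the lines and the M\"obius curves, preserving all incidences between the points and the curves. The exceptional curves have unique lifts, since $h^0(\calO_Y(E))=1$.

Choose coordinates over $\Lambda$ so that the lines with $x$ or $y$ in $\{0,1,\infty\}$ are constant. The lift of $\{y=x\}$ is the graph of a M\"obius transformation fixing $0,1,\infty$, so it is constant. Hence there is a function $\delta$ such that the lifted lines are $x=\tilde a$ and $y=\tilde a$, where $\tilde a=a+\delta(a)\eta$.

The lift of $\{y=ax\}$ passes through $(0,0)$, $(1,\tilde a)$ and $(\infty,\infty)$, so it is $y=\tilde ax$. The lift of $\{x+y=c\}$ passes through $(0,\tilde c)$, $(\tilde c,0)$ and $(\infty,\infty)$, so it is $x+y=\tilde c$. The remaining incidences say that $\delta$ satisfies the hypotheses of Lemma \ref{lem:arith}. Thus $\delta=0$.
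\end{proof}

\section{The stable families}\label{sec:families}

All our families are obtained from products with $Y$ by repeating one operation.

\begin{lemma}\label{lem:blowup}
Let $\calY\to W$ be a flat projective Gorenstein family of surfaces over a variety. Let $T\cong\bP^1\times W$ be a relative Cartier divisor along which $\calY\to W$ is smooth. Let $\lambda\ne0$ be a family of forms on $W$. Let $\sigma\colon\calX\to\calY$ be the blow-up of the zero scheme of $\lambda$ in $T$, with exceptional Cartier divisor $Q$, and put $T'=\sigma^*T-Q$.
\begin{enumerate}
\item The morphism $\calX\to W$ is flat and Gorenstein, and its formation commutes with dominant base change to a variety. It is smooth along $T'$, which maps isomorphically to $T$. Moreover
$$K_{\calX/W}+T'=\sigma^*(K_{\calY/W}+T).$$
\item If $\lambda_w\neq0$, then $\calX_w$ is the blow-up of $\calY_w$ along $\dv\lambda_w\subset T_w$. Over $T_w$ it has at worst singularities of type $A$.
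\item If $\lambda_w=0$, then $\calX_w$ is the union of $\calY_w$ and a $\bP^1$-bundle over $T_w$. They meet transversally along a section, and $T'_w$ is a second section disjoint from it.
\item Let $G$ be a relative Cartier divisor on $\calY$ whose equation restricts to $\lambda\mu$ on $T$, with $\mu$ nowhere zero. Then $G'=\sigma^*G-Q$ is a relative effective Cartier divisor, and $G'|_{T'}=\dv\mu$. In case (3), we have $G'|_{\calY_w}=G_w-T_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
\'Etale locally along $T$ we have $\calY=\bA^2_{x,u}\times W$ and $T=\{u=0\}$, and the center is defined by the regular sequence $(u,\lambda(x,w))$. So $\calX$ has two charts
$$
\text{(I)}\quad u=\lambda u',\qquad\qquad\text{(II)}\quad uv=\lambda,
$$
glued by $v=1/u'$. Chart (I) is smooth over $W$ with coordinates $(x,u')$. In it, $Q=\{\lambda=0\}$ and $T'=\{u'=0\}$. Chart (II) is a flat family of hypersurfaces in $\bA^3_{x,u,v}$. In it, $Q=\{u=0\}$ and $T'$ is empty. The form $dx\wedge du/u$ generates $\omega_{\calX/W}(T')$ in both charts. This proves (1), (2) and (3).

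For (4), write the equation of $G$ as $\lambda\mu+ug$. In the two charts, $G'$ has the equations
\begin{equation}\label{eq:Gprime}
\mu+u'g=0\qquad\text{and}\qquad v\mu+g=0,
\end{equation}
from which the claims follow.
\end{proof}

We call $T'$ and $G'$ the \emph{transforms} of $T$ and $G$.

\subsection{Construction}

For each curve $C$ of Proposition \ref{prop:curves}, pull $C$ back to $Y\times V$ and subtract the exceptional divisors over $\Pi_C$. The result is a relative effective Cartier divisor, which we still denote by $C$ and call a \emph{moving curve}. A moving curve of type $r$ meets $S\times V$ in $\dv\beta_r$. By Proposition \ref{prop:curves}(c), the equation of $G_i$ restricts to $\alpha_i$ on $T_i\times V$.

We mark $Y\times V$ with all the fixed and moving curves, and apply Lemma \ref{lem:blowup} as follows. At each step, the marked divisors that are not mentioned are replaced by their pullbacks.
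\begin{enumerate}[(i)]
\item Blow up the zero scheme of $\varphi$ in $S$. Transform $S$ and all the moving curves.
\item Blow up the zero scheme of $\psi$ in $S$. Transform $S$ and the moving curves of type $2$. Call the result $\calX^0\to V$.
\item For $1\le j\le m$, pull $\calX^0$ back to $V_j$. For each $1\le i\le j$, blow up the zero scheme in $T_i$ of the pullback of $\lambda_i$ to $V_j$, and transform $T_i$ and $G_i$. Call the result $\calX^j\to V_j$.
\end{enumerate}
Since $S,T_0,\dots,T_m$ are disjoint, the blow-ups in (iii) do not interact with each other or with those in (i) and (ii).

\begin{notation}
Let $\sigma\colon\calX^j\to Y\times V_j$ be the resulting morphism. Let $F_1$, $F_2$ and $Q_i$ be the pullbacks to $\calX^j$ of the exceptional Cartier divisors of (i), (ii) and (iii). Marked divisors keep their names on $\calX^j$. Let $\Delta$ be the combination of marked divisors with the same coefficients as $\Delta_Y$, and let $L$ be the sum of the M\"obius curves and the moving curves.
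\end{notation}

By Lemma \ref{lem:blowup}(1),
\begin{equation}\label{eq:crepant}
K_{\calX^j/V_j}+\Delta=\sigma^*H.
\end{equation}
Put $\theta_0(t)=1$, and $\theta_i(t)=1+t_i-t$ for $1\le i\le m$. These numbers lie in $(0,2)$ for $t\in[0,1]$. If $t\in J_j$, then $\theta_i(t)<1$ for $1\le i\le j$, and $\theta_i(t)\ge1$ for $i>j$.

For rational $0<\varepsilon<1/2$, define weights $\bfv(t)$ by
$$
\bfv(t)D=\Delta+\varepsilon R_t,\qquad R_t=L-\tfrac12S-\sum_{i=0}^m\theta_i(t)T_i.
$$
The weights lie in $(0,1)$, and they are affine and nondecreasing in $t$. We set $\bfa=\bfv(1)$ and $\bfb=\bfv(0)$.

Let $r_1,r_2\ge1$ be the numbers of moving curves of types $1$ and $2$. Modulo divisors pulled back by $\sigma$, we have
\begin{equation}\label{eq:R}
R_t\equiv -r_1F_1-\big(r_2-\tfrac12\big)(F_1+F_2)-\sum_{i=1}^j\big(1-\theta_i(t)\big)Q_i.
\end{equation}

\subsection{Stability}

\begin{prop}\label{prop:stable}
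For all sufficiently small $\varepsilon$, the following holds for every $j$ and every $t\in J_j$. The family $(\calX^j,\bfv(t)D)\to V_j$ is stable, and its fiber over $w$ is klt if $\alpha_{i,\pi_j(w)}\ne0$ for all $i$.
\end{prop}

\begin{proof}
\textbf{Singularities.} All marked divisors are Cartier, and the weights increase with $t$. So we may assume $t=t_{j+1}$.

Fix $w\in V_j$. The fiber $\calX^j_w$ has a normal \emph{main component}, birational to $Y$. For each $1\le i\le j$ with $\lambda_{i,w}=0$ it also has a ruled component, attached along a double curve. By \eqref{eq:crepant}, the main component, with $\Delta_w$ and the double curves as boundary, is crepant to the plt pair $(Y,\Delta_Y)$. On a ruled component the corresponding boundary consists of two disjoint sections with coefficient $1$ and some distinct fibers with coefficient $1/4$. Hence $(\calX^j_w,\Delta_w)$ is slc. The only lc places on its normalization are $S$, the $T_i$ and the double curves.

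Next we find which of these curves lie in $L_w$. The curve $S$ does not, because the moving curves are disjoint from it by Lemma \ref{lem:blowup}(4). By Proposition \ref{prop:curves}(d), the only summand of $L$ which can contain $T_i$, or the double curve over $T_i$, is $G_i$.
\begin{itemize}
\item If $i\le j$, then $G_i$ meets $T_i$ in $\dv\mu_{i,w}$, so it does not contain $T_i$. It does not contain the double curve either, by Lemma \ref{lem:blowup}(4) and the multiplicity statement in Proposition \ref{prop:curves}(d).
\item If $i>j$, there is no double curve over $T_i$, and $G_i$ contains $T_i$ with multiplicity at most $1\le\theta_i(t)$.
\end{itemize}
In particular, no marked divisor contains a double curve. Moreover $R_{t,w}$ is bounded above by an effective Cartier divisor which contains none of $S$, the $T_i$ and the double curves. Therefore $(\calX^j_w,\Delta_w+\varepsilon R_{t,w})$ is slc for all $\varepsilon$ below a positive bound depending on $w$.

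For a given $\varepsilon$, the set of $w$ for which this pair is slc is open by (K2). By convexity it grows as $\varepsilon$ decreases. These open sets cover the Noetherian space $V_j$, so one of them, say for $\varepsilon_0$, is all of $V_j$.

Let $\varepsilon<\varepsilon_0$, and suppose that no $\alpha_i$ vanishes at $\pi_j(w)$. Then $\calX^j_w$ is normal, and $S$ and the $T_i$ have coefficient less than $1$ in $\Delta_w+\varepsilon R_{t,w}$. Log discrepancies are affine in $\varepsilon$ and nonnegative at $0$ and $\varepsilon_0$. So an lc place of this pair would be an lc place of $(\calX^j_w,\Delta_w)$, hence one of $S$ and the $T_i$. Thus the pair is klt.

\medskip\noindent\textbf{Ampleness.} The divisor $-F_1$ is $\sigma$-nef. So is $-F_1-F_2$, since it is $\sigma$-equivalent to $S$, which contains no $\sigma$-contracted curve. The divisor $-kF_1-F_2$ is ample for $\calX^0\to Y\times V$ when $k\gg0$. Hence every combination of $-F_1$ and $-F_1-F_2$ with positive coefficients is ample for this morphism. Each $-Q_i$ is ample for the corresponding blow-up, and the centers lie over disjoint curves. By \eqref{eq:R}, the divisor $R_t$ is $\sigma$-ample for $t\in J_j$.

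By \eqref{eq:crepant}, we have $K_{\calX^j/V_j}+\bfv(t)D=\sigma^*H+\varepsilon R_t$, and $H$ is ample by Lemma \ref{lem:Yample}. For small $\varepsilon$, this divisor is therefore ample over $V_j$ in each of the finitely many cases $(j,t)=(j,t_{j+1})$ and $(j,t)=(0,0)$. For $j\ge1$ and $t=t_j$ we have $\theta_j(t)=1$. The divisor is then the pullback of the corresponding divisor on $\calX^{j-1}$, so it is nef over $V_j$. Since it is affine in $t$, it is ample over $V_j$ for all $t\in J_j$.
\end{proof}

We fix such an $\varepsilon$. By (K2) we obtain morphisms
$$
\Phi_t\colon V_j\to\sK_{\bfv(t)}\qquad\text{for }t\in J_j.
$$

\section{Identifying the moduli spaces}\label{sec:components}

\begin{prop}\label{prop:injective}
The morphism $\Phi_t$ is injective on points, and the pairs in its image have no nontrivial automorphisms.
\end{prop}

\begin{proof}
Consider an isomorphism of marked fibers $\calX^j_w\cong\calX^j_{w'}$. It restricts to an automorphism of $T_j=\bP^1$. This automorphism fixes each point of $\Sigma$, because these points are cut out by the marked divisors coming from the exceptional curves of $Y$. So it is the identity. The intersection with $G_j$ then gives $\dv\mu_{j,w}=\dv\mu_{j,w'}$. Since $[\mu_j]$ is an embedding, $w=w'$.

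Now consider an automorphism of the marked fiber $\calX^j_w$. It preserves each component, since the main component contains $S$ and each ruled component contains its own $T_i$. On the main component, at least three fibers of each of the maps $x$ and $y$ to $\bP^1$ are sums of marked divisors. So the automorphism preserves the functions $x$ and $y$, and is the identity there.

On a ruled component, the automorphism preserves the marked fibers and hence the ruling. It fixes the double curve pointwise and preserves the disjoint section $T_i$. So it is $u'\mapsto cu'$ for a constant $c$. By \eqref{eq:Gprime}, the divisor $G_i$ has a unique horizontal component $u'=-\mu_i/g$. Here $\mu_i\ne0$, and $g$ is nonzero along the double curve by Proposition \ref{prop:curves}(d). This component is preserved, so $c=1$.
\end{proof}

\begin{prop}\label{prop:versal}
For general $w\in V_j$, the surface $\calX^j_w$ is smooth, and the differential of $\Phi_t$ at $w$ is surjective.
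\end{prop}

\begin{proof}
Put $p=\pi_j(w)$. We may assume that $\pi_j$ is \'etale at $w$, and that $\varphi_p\psi_p$ and $\alpha_{1,p},\dots,\alpha_{m,p}$ are nonzero with simple roots. Then $X=\calX^j_w$ is the blow-up of $Y$ at distinct points. These are the roots of $\varphi_p$ and $\psi_p$ on $S$, and the roots of $\lambda_{i,w}$ on $T_i$ for $1\le i\le j$. Near $w$, the centers of the blow-ups are \'etale over $V_j$.

Take a first-order deformation of $(X,\bfv(t)D)$. By (K3) and Lemma \ref{lem:blowdown}, it is given by a deformation of $Y$, of its fixed and moving curves, and of the centers. Each deformed curve contains the deformed centers that were subtracted from it in the construction. By Proposition \ref{prop:rigid}, we may assume that $Y$ and the fixed curves are constant.

The centers on $S$ stay on $S$, so they define lifts $\tilde\varphi$ and $\tilde\psi$ of $\varphi_p$ and $\psi_p$. By Lemma \ref{lem:blowdown}, each deformed moving curve $C$ comes from a curve in $\bP^1\times\bP^1$ over $\Lambda$ containing $\Pi_C$. Its intersection with $\{y=0\}$ contains $\dv\tilde\varphi$ or $\dv\tilde\varphi\tilde\psi$, according to its type, and equals that divisor by degree. By Proposition \ref{prop:curves}(e), the moving curves and the centers on $S$ are induced by a tangent vector $\xi\in T_pV$.

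The deformed centers on $T_i$ lie in $T_i\cap G_i=\dv(\xi^*\alpha_i)$. This scheme is \'etale over $\Lambda$, so these centers are determined by $\xi$. Hence the whole deformation is induced by the lift of $\xi$ to $T_wV_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\in J_j$. The image of $\Phi_t$ is closed and irreducible, and has dimension $\dim V_j$ by Proposition \ref{prop:injective}. Apply Proposition \ref{prop:versal} at a general smooth point $w$ of $V_j$. It shows that the tangent space of $\sK_{\bfv(t)}$ at $\Phi_t(w)$ has dimension at most $\dim V_j$. So the image is an irreducible component.

By Proposition \ref{prop:injective} and (K1), this component with its reduced structure is a projective variety, and $\Phi_t$ is a finite bijection onto it. Since $V_j$ is seminormal and the characteristic is zero, $\Phi_t$ is the seminormalization of its image.

Let $\sC$ be the image of $\Phi_1\colon V_m\to\sK_\bfa$. Its general point is a klt pair on a smooth rational surface, by Propositions \ref{prop:stable} and \ref{prop:versal}. Let $w\in V_m$ be general, with image $w'\in V_j$. There is a blow-down $h\colon\calX^m_w\to\calX^j_{w'}$, which pushes each marked divisor forward to the corresponding marked divisor. By \eqref{eq:crepant} and the definition of $R_t$,
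$$
K_{\calX^m_w}+\bfv(t)D=h^*\big(K_{\calX^j_{w'}}+\bfv(t)D\big)+\varepsilon\sum_{i>j}\big(\theta_i(t)-1\big)Q_{i,w}.
$$
The last term is effective and $h$-exceptional, because $t\in J_j$. So the stable pair $(\calX^j_{w'},\bfv(t)D)$ is the canonical model of $(\calX^m_w,\bfv(t)D)$. Hence $\bfb$ is admissible, and $\sC_t$ is the image of $\Phi_t$. This proves (1) and (2).

The same computation applies to the blow-down from a general fiber of $\calX^j$ to a fiber of $\calX^{j-1}$, at $t=t_j$. It shows that the wall-crossing morphism of Theorem \ref{thm:abip} agrees with $V_j\to V_{j-1}$ at general points. Two such morphisms of varieties are equal, which gives (3).

If the morphisms are all birational, then each $\lambda_i$ has degree $0$ by Lemma \ref{lem:norm}(3). The blow-ups in (iii) then leave the general fiber unchanged, which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}]
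Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{prop:genfinite}. Assume (a), and apply Theorem \ref{thm:main} with $m=1$. Since $V$ and $V'$ are normal, $\sN_t=\sM_t$ for all $t$. The marked universal family is constant on $J_0$ and on $J_1$, so $\rho_{\bfb,\bfa}$ is the wall-crossing morphism at $t_1$. This is $\pi$.
\end{proof}

\section{Examples and questions}

Each of the following examples occurs on irreducible components of the moduli of stable log surfaces.

\begin{example}[Arbitrary fibers]
Let $F$ be a smooth projective variety with a projectively normal embedding. Let $V$ be the projective cone over $F$, and let $V'\to V$ be the blow-up of the vertex. By Theorem \ref{thm:main}(4), this is a reduction morphism along which the general pair stays stable. Its fiber over the vertex is $F$, which need not contain a rational curve. Moreover $V(\mathbb C)$ is simply connected, while $V'(\mathbb C)$ has the fundamental group of $F(\mathbb C)$. So a birational wall crossing can change the fundamental group.
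\end{example}

\begin{example}[Small contractions]
A small resolution of the three-dimensional quadric cone is a reduction morphism. Thus a wall crossing can change the moduli space without contracting a divisor.
\end{example}

\begin{example}[Birational type]
Every normal projective variety $V'$ of dimension $n$ has a finite morphism to $\bP^n$. So $\sN_\bfb$ can be a projective space while $\sN_\bfa$ is any normal projective variety of the same dimension. Taking quotient maps $\bP^n\to\bP^n/\Gamma$ shows that every finite group is the Galois group of a reduction morphism.
\end{example}

In our construction, the morphisms $\sM_s\to\sM_t$ to upper endpoints are isomorphisms. In general they are only finite and birational \cite[Theorem 1.9 and Section 8.1]{ABIP}.

\begin{question}
Does every finite birational morphism of seminormal projective varieties over $\Qbar$ occur as a wall-crossing morphism from below?
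\end{question}

Our pairs have no automorphisms, and their boundaries need not have normal crossings.

\begin{question}
Which morphisms of Deligne--Mumford stacks are reduction morphisms? Does Theorem \ref{thm:main} remain true if the general pair is required to have simple normal crossings?
\end{question}

\end{document}
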